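# Spherical and Admissible Representations of Infinite-Dimensional Free Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the inductive limit of the free orthogonal or of the free unitary quantum groups. For every $r\ge1$ we construct and classify all irreducible admissible unitary representations of the pair $G<G^r$ (diagonal embedding). They are parametrized by planar metric trees with marked points, whose edges carry monotone paths in the unitary case. In particular, we find all extreme characters of $G$, show that $G<G^r$ is a Gelfand pair for every $r$, and determine the tame dual of $G$, which is not discrete.

*2020 Mathematics Subject Classification:* 46L67; 22E66; 22D25

## 1 Introduction

Ueda [18] defined spherical unitary representations of $G<G\times G$ for any inductive limit $G=\varinjlim G_n$ of compact quantum groups, and identified them with Sato's quantized characters [16]. The aim of such a framework is to do for quantum groups what Olshanski's theory [15] does for classical groups. We solve the classification problems of that theory for $O_\infty^+=\varinjlim O_n^+$ and $U_\infty^+=\varinjlim U_n^+$.

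The classical theory has three layers. The tame representations of $\mathrm O(\infty)$ and $\mathrm U(\infty)$ are direct sums of tensor representations, by Kirillov [11] and Olshanski [15]. The irreducible spherical representations of $G\times G$ correspond to the extreme characters of $G$; see Voiculescu [20] and Vershik–Kerov [19] for $\mathrm U(\infty)$. The largest class consists of the admissible representations, those whose restriction to the diagonal is tame. Olshanski constructed many irreducible ones and conjectured that his list is complete, and Okounkov [14] obtained the classification for the infinite symmetric group. For more general pairs, see Neretin [13].

For quantum groups, the classification results known to us concern only the second layer, and only $q$-deformations. These are due to Gorin [9], Cuenca–Gorin [6] and Sato [16, 17].

Theorem 3.3 covers all three layers, for any number of copies of $G$. The irreducible spherical representations $\Pi_\gamma$ of $G<G^r$ are indexed by planar metric trees $\gamma$ with $r$ leaves. Every irreducible admissible representation is obtained, in exactly one way, by inserting $s$ fundamental representations between the factors of an irreducible spherical representation of $G^{r+s}$.

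Trees appear for the following reason. For $\mathrm O(N)$, the vector $\sum_j e_j\otimes e_1\otimes e_j$ generates a copy of $\mathbb C^N$. For $O_N^+$ it lies almost entirely in the largest irreducible component of $(\mathbb C^N)^{\otimes3}$. This persists when $e_1$ is wrapped in about $tN$ such layers, and $t$ survives in the limit as an edge length.

The proof has two parts. Section 4 implements the Vershik–Kerov ergodic method and settles the spherical case. It uses a version, for diagrams of growing size, of the asymptotic orthogonality of Temperley–Lieb vectors familiar from [3]. Section 5 treats admissible representations through their lowest vectors, a strategy going back to [14, 15]. The two main difficulties are an a priori growth bound (Proposition 4.4) and interference between different diagrams (Proposition 5.5). Our random words are Poissonized versions of those in Choi–Evans [5] and Gerstenberg [8].

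### Notations

The letter $C$ denotes constants depending only on the integers $r,s$ below, unless stated otherwise. The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ with the other parameters fixed. The *Schur test* says that a matrix with absolute row sums at most $A$ and absolute column sums at most $B$ has norm at most $\sqrt{AB}$.

## 2 General setup and notations

The algebra $\mathbb C[U_n^+]$ is generated by the entries of a matrix $u=[u_{ij}]$ such that $u$ and $\bar u=[u_{ij}^*]$ are unitary, and $O_n^+$ is defined by adding $u=\bar u$ [21]. Let $G_n$ be one of these two sequences, with $G_n<G_{n+1}$ given by $u\mapsto u\oplus1$. Both contain $\mathrm O(n)$.

Put $\mathcal A=\{\circ\}$ with $\bar\circ=\circ$ in the orthogonal case, and $\mathcal A=\{\circ,\bullet\}$ with $\bar\circ=\bullet$, $\bar\bullet=\circ$ in the unitary case. The representations $u^\circ=u$ and $u^\bullet=\bar u$ act on $V_n=\mathbb C^n\subset\ell^2$. A word $w$ over $\mathcal A$ gives a tensor product representation $V_n^w$. Put $\cup_n=\sum_{j\le n}e_j\otimes e_j$. We use the following results of Banica [1, 2] (see also [3]), valid for $n\ge2$.

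* **(B1)** The fixed vectors in $V_n^w$ have a basis indexed by the noncrossing pairings of the positions of $w$ that join only conjugate letters. The basis vector has $\cup_n$ on every pair.
* **(B2)** If positions $i,i+1$ carry conjugate letters, let $E_i$ be the projection onto $\mathbb C\cup_n$ in these legs. The spaces $H_w=\bigcap_i\ker E_i$ form a complete list of inequivalent irreducible representations.

Fix $r\ge1$. The entries of an $r$-tuple of words $\mathbf w$ are called *blocks*, and the positions of their concatenation are numbered $1,\dots,|\mathbf w|$. Let $p$ be the projection of $V_n^{\mathbf w}=\bigotimes_iV_n^{w_i}$ onto $H_{\mathbf w}=\bigotimes_iH_{w_i}$. Following [18], put
$$W^*(G_n^r)=W^*(G_n)^{\bar\otimes r}=\bigoplus_{\mathbf w}B(H_{\mathbf w}),\qquad \mathcal B(G^r)=\varinjlim W^*(G_n^r).$$
A *unitary representation* of $G^r$ is a $*$-representation of the $C^*$-algebra $\mathcal B(G^r)$ that is normal on every $W^*(G_n^r)$. Quantum subgroups of $G_n$ act on it diagonally, through the iterated comultiplication.

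Let $G_N^{(m)}<G_N$ be the copy of $G_{N-m}$ acting on the coordinates $m+1,\dots,N$. A vector is *$G^{(m)}$-fixed* if it is fixed by $G_N^{(m)}$ for all $N>m$. We write $\mathrm O^{(m)}<\mathrm O(\infty)$ for the analogous classical subgroup.

**Definition 2.1.** A unitary representation of $G^r$ is *spherical* if it has a cyclic $G$-fixed unit vector. The associated vector state is a *spherical state*. The representation is *admissible* if the vectors that are $G^{(m)}$-fixed for some $m$ are dense. For $r=1$ we also say *tame*.

For $r=2$ the first notion is that of [18, Definition 4.9].

Let $n\le N$. Call a basis index *low* if it is at most $n$, and *high* otherwise. The von Neumann algebra
$$\mathcal T_n=\bigoplus_{\mathbf v}B(V_n^{\mathbf v})$$
acts on $V_N^{\mathbf w}$ as follows. On the tensors with a prescribed set of low positions, spelling $\mathbf v$, it acts on the low legs by its $\mathbf v$-component and trivially on the others. Since $u$ restricts to $u\oplus1$, the action of $W^*(G_n^r)$ on $V_N^{\mathbf w}$ factors through the natural map $W^*(G_n^r)\to\mathcal T_n$. Likewise $G_N^{(n)}$ acts only on the high legs, so it commutes with $W^*(G_n^r)$. In particular, spherical representations are admissible.

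## 3 Trees and representations

### 3.1 Preparatory consideration

Fix $s\ge0$ and put $R=r+s$. A *diagram* $D$ on $\mathbf w$ consists of a noncrossing family of disjoint pairs of positions with conjugate letters, called *strings*, and a labelling of the remaining positions, called *marks*, by distinct elements of $\{1,\dots,s\}$. Strings are drawn in the upper half-plane and may pass over marks. Their number is $|D|$.

Let $t_D=t_D^{(N)}\in V_N^{\mathbf w}$ be the unit vector with $N^{-1/2}\cup_N$ on every string and $e_k$ on the mark labelled $k$. We write $t_D(c)$ if the marks, read from left to right, carry a tensor $c$ instead.

A diagram is *reduced* if no string joins neighbouring positions of one block; otherwise $pt_D=0$. Let $\mathcal D_J(\mathbf w)$ be the set of reduced diagrams with label set $J$, written $\mathcal D_s(\mathbf w)$ if $J=\{1,\dots,s\}$. We write $D\sim D'$ if the diagrams differ only in their labels.

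A *bundle* is a family of strings $(i,j),(i+1,j-1),\dots,(i+d,j-d)$ whose left ends lie in one block and whose right ends lie in one block.

The marks of $D\in\mathcal D_s(\mathbf w)$ spell an $r$-tuple of words $\mathbf b=\mathbf b(D)$ with $|\mathbf b|=s$. They cut the blocks into $R$ possibly empty *segments*. Being reduced means that no string has both ends in one segment. The strings between segments $i<j$ form a bundle, whose left ends spell a word $v_{ij}$. Up to labels, $D$ is thus the same as the data $\mathbf b$ and $(v_{ij})_{i<j}$, subject only to the condition that $v_{ij}$ or $v_{kl}$ is empty whenever $i<k<j<l$. The family $(v_{ij})$ alone is a reduced diagram without marks on $R$ blocks.

Let $s\le n\le N$, and throughout put $\theta=n/N$. Splitting each $\cup_N$ into its low and high parts gives
$$\langle x\,t_D^{(N)}(c),t_D^{(N)}(c)\rangle=\mathbb E\,\langle x\,t_{\tilde D}^{(n)}(c),t_{\tilde D}^{(n)}(c)\rangle,\qquad x\in\mathcal T_n,\quad c\in V_n^{\otimes s}.\tag{3.1}$$
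Here $\tilde D$ is the *erasure* of $D$: each string, with its two positions, is deleted independently with probability $1-\theta$. Erasure preserves reducedness.

### 3.2 Constructions

A *path* of length $t\ge0$ is a map $\gamma=(\gamma^a)_{a\in\mathcal A}\colon[0,\infty)\to[0,\infty)^{\mathcal A}$ with nondecreasing coordinates and $\sum_a\gamma^a(\tau)=\min(\tau,t)$. Paths carry the uniform topology. In the orthogonal case a path is just its length.

**Definition 3.1.** Let $\Omega_R$ be the space of families of paths $\gamma=(\gamma_{ij})_{1\le i<j\le R}$ such that $\gamma_{ij}=0$ or $\gamma_{kl}=0$ whenever $i<k<j<l$. Let $|\gamma|$ be the sum of the lengths.

The nonzero $\gamma_{ij}$ sit on noncrossing sides and diagonals of an $R$-gon. Dually, $\gamma$ is a planar tree with $R$ cyclically numbered leaves and a path on every edge, edges of length zero being contracted. The sets $\{|\gamma|\le T\}$ are compact by the Arzelà–Ascoli theorem.

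Given a path, take independent Poisson processes of letters $a$ with intensities $n\,d\gamma^a$, and read the letters in order. Doing this independently for all $\gamma_{ij}$ produces a random diagram $(v_{ij})$, whose law we call $M_n^\gamma$. Conversely, a word gives a polygonal path with a step of length $1/N$ in direction $a$ for each letter $a$. In this way $D=(v_{ij})$ gives a point $[D]_N\in\Omega_R$.

**Lemma 3.2.**

1. Erasure takes $M_N^\gamma$ to $M_n^\gamma$.
2. The map $\gamma\mapsto M_n^\gamma$ is continuous in total variation.
3. The law of $\tilde D$ is within $|D|\theta^2$ of $M_n^{[D]_N}$ in total variation.
4. If $D$ has law $M_N^\gamma$, then $[D]_N\to\gamma$ in probability.

*Proof.* It suffices to treat one path. Item 1 is Poisson thinning. We have
$$M_n^\gamma(v)=e^{-n|\gamma|}n^{k}\gamma(v),\qquad \gamma(v):=\int_{\tau_1<\dots<\tau_k}d\gamma^{v_1}(\tau_1)\cdots d\gamma^{v_k}(\tau_k)\tag{3.2}$$
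for a word $v$ of length $k$. These integrals are continuous under uniform convergence of 1-Lipschitz paths, so Scheffé's lemma gives item 2. The law $M_n^{[v]_N}$ replaces each letter of $v$ by a Poisson$(\theta)$ number of copies, and Poisson$(\theta)$ is within $\theta^2$ of Bernoulli$(\theta)$. This gives item 3. Finally, the counting functions of the Poisson processes, divided by $N$, converge uniformly in probability to the $\gamma^a$. Their sum is the length parameter of $[v]_N$, which gives item 4. ∎

For $\gamma\in\Omega_R$ put
$$\omega_\gamma(x)=\sum_DM_n^\gamma(D)\langle xt_D^{(n)},t_D^{(n)}\rangle,\qquad x\in W^*(G_n^R).$$
By (3.1) and Lemma 3.2(1) these normal states are compatible. Each $t_D$ is a fixed vector, so $\omega_\gamma$ is a spherical state of $G<G^R$. Let $(\Pi_\gamma,\mathcal H_\gamma,\xi_\gamma)$ be its GNS triple.

For $a\in\mathcal A$, the representations $u^a\oplus1$ define a unitary representation $\pi^a$ of $G$ on $\ell^2$. Let $\mathbf b=(b_1,\dots,b_r)$ with $|\mathbf b|=s$. Divide the $R$ factors of $G^R$ into consecutive groups of sizes $|b_i|+1$. Into the gaps of the $i$th group insert the $\pi^a$ for the successive letters $a$ of $b_i$. Let the $i$th factor of $G^r$ act on the resulting $2|b_i|+1$ factors by the iterated comultiplication. This defines a unitary representation
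$$\Pi_{\mathbf b,\gamma}\colon\ \mathcal B(G^r)\curvearrowright\mathcal H_\gamma\otimes(\ell^2)^{\otimes s}.$$
It is admissible, since $\zeta\otimes c$ is $G^{(m)}$-fixed if $\zeta$ is and $c\in V_m^{\otimes s}$. For $x\in W^*(G_n^r)$ and $c\in V_n^{\otimes s}$,
$$\langle\Pi_{\mathbf b,\gamma}(x)(\xi_\gamma\otimes c),\xi_\gamma\otimes c\rangle=\sum_DM_n^\gamma(D)\langle xt_D^{(n)}(c),t_D^{(n)}(c)\rangle,\tag{3.3}$$
where $D$ is now read as a diagram on $r$ blocks with marks spelling $\mathbf b$.

**Theorem 3.3.** Let $G=O_\infty^+$ or $U_\infty^+$, and let $r\ge1$.

1. The map $\mu\mapsto\int\omega_\gamma\,d\mu(\gamma)$ is a bijection from the Borel probability measures on $\Omega_r$ onto the spherical states of $G<G^r$. Each $\Pi_\gamma$ is irreducible, and its space of $G$-fixed vectors is $\mathbb C\xi_\gamma$.
2. The representations $\Pi_{\mathbf b,\gamma}$, where $\mathbf b$ is any $r$-tuple of words and $\gamma\in\Omega_{r+|\mathbf b|}$, are irreducible and pairwise inequivalent.
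3. Every irreducible admissible representation of $G<G^r$ is equivalent to one of them.

## 4 The ergodic method and spherical representations

### 4.1 Estimates on diagrams

Superimpose two diagrams $D,D'$ on the same $\mathbf w$. The components are *loops* and *arcs*, and the arcs end at marks. A common string counts as a loop and a common mark as a trivial arc. Put
$$\delta=\delta(D,D')=\tfrac12(|D|+|D'|)-\#\{\text{loops}\}.$$
A loop with $2j$ strings contributes $j-1$ to $\delta$, and an arc with $j$ strings contributes $j/2$. Hence at most $4\delta$ strings belong to only one of the two diagrams.

**Lemma 4.1.**

1. For $x\in\mathcal T_n$ we have $|\langle xt_D,t_{D'}\rangle|\le\|x\|\theta^\delta$.
2. Let $D$, not necessarily reduced, be a union of at most $R^2+4$ bundles. There are at most $C^{\delta+1}(1+|\mathbf w|)^q$ reduced $D'$ with a given $\delta$ and exactly $q$ arcs joining two marks of $D'$.

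*Proof.* (1) The operator $x$ preserves the set of high positions. This set contributes only if it is a union of loops, because marks are low. Before normalization, a high loop has value $N-n$, and by Cauchy–Schwarz the low part is bounded by $\|x\|$ times a factor $n^{1/2}$ for each of its strings. After summing and normalizing, an arc with $j$ strings gives the factor $\theta^{j/2}$. A loop with $2j$ strings gives $(N-n+n^j)N^{-j}\le\theta^{j-1}$.

(2) In each bundle of $D$, the strings not in $D'$ form maximal intervals. Call an interval *inner* if it is flanked on both sides by strings of that bundle. The flanking strings belong to $D'$, so $D'$ can pair the positions of an inner interval only among themselves. If none of these positions were a mark of $D'$, reducedness would force $D'$ to agree with $D$ there. Thus every inner interval contains an arc joining two marks of $D'$, and there are at most $q$ inner intervals.

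Consequently the strings of $D$ not in $D'$ are specified by at most $q$ locations and boundedly many lengths, each at most $4\delta$. At most $8\delta+s$ positions lie off the common strings. Declaring each of them a left end, a right end or a mark, and choosing the labels, determines $D'$. ∎

Let $h=\sum_iE_i$, summed over neighbouring conjugate positions within the blocks. Non-neighbouring $E_i$ commute, and $\|E_iE_{i+1}\|=1/N$. The inequality $ef+fe\ge-\|ef\|(e+f)$ for projections gives $h^2\ge(1-2/N)h$, as in [7, Section 6]. Thus
$$1-p\le2\sum_iE_i\qquad(N\ge4).\tag{4.1}$$

**Lemma 4.2.** Let $N$ be large in terms of $r,s$. For all $\mathbf w$, $J$ and $D\in\mathcal D_J(\mathbf w)$,
$$\sum_{D'\in\mathcal D_J(\mathbf w),\,D'\ne D}\langle t_D,t_{D'}\rangle^{1/2}\le CN^{-1/2}.\tag{4.2}$$
If $\eta=\sum_{D\in\mathcal D_J(\mathbf w)}t_D\otimes c_D$ with $c_D$ in a Hilbert space, and $\|c\|^2=\sum\|c_D\|^2$, then
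$$\big|\|\eta\|^2-\|c\|^2\big|\le CN^{-1}\|c\|^2,\qquad\|(1-p)\eta\|^2\le C|\mathbf w|N^{-2}\|c\|^2.\tag{4.3}$$

*Proof.* We have $\langle t_D,t_{D'}\rangle=N^{-\delta}$ if every arc joins equal labels, and $0$ otherwise. The labels of a diagram are distinct, so nonzero terms have $q=0$. Also $\delta$ is an integer, positive unless $D=D'$. Lemma 4.1(2) now gives (4.2), and the Schur test gives the first part of (4.3).

The vector $E_it_D$ is either $0$ or $N^{-1}t_{D^i}$, where $D^i$ contains the string $(i,i+1)$ and arises from $D$ by changing at most two strings. Since $D^i$ is not reduced, the same count gives $\sum_{D'}\langle t_{D^i},t_{D'}\rangle\le C/N$. Hence $\|E_i\eta\|^2\le CN^{-2}\|c\|^2$, and (4.1) applies. ∎

### 4.2 An a priori bound

At level $N$, a unitary representation of $G^r$ decomposes as $\mathcal H=\bigoplus_{\mathbf w}H_{\mathbf w}\otimes\mathcal K_{\mathbf w}$. We write $\xi=\sum\xi_{\mathbf w}$ accordingly, suppressing $N$.

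**Definition 4.3.** A vector $\xi$ *has $s$ marks* if, for all large $N$, every $\xi_{\mathbf w}$ has the form $\sum_Dt_D\otimes c_D$ with $c_D\in\mathcal K_{\mathbf w}$. Here $D$ runs over all diagrams on $\mathbf w$ with label set $\{1,\dots,s\}$, reduced or not.

In this case
$$\xi_{\mathbf w}=p\eta_{\mathbf w},\qquad\eta_{\mathbf w}:=\sum_{D\in\mathcal D_s(\mathbf w)}t_D\otimes c_D.$$
By (B1), a $G$-fixed vector has $0$ marks. Estimate (4.3) is useless for very long words, which we now exclude.

**Proposition 4.4.** If $\xi$ has $s$ marks, then
$$\lim_{T\to\infty}\limsup_{N\to\infty}\sum_{|\mathbf w|>TN}\|\xi_{\mathbf w}\|^2=0.$$

*Proof.* Fix $\mathbf w$, and let $K=(|\mathbf w|-s)/2$ be the number of strings.

*Step 1: a bound on the coefficients.* Let $D\in\mathcal D_s(\mathbf w)$. Give its strings indices in $\{s+1,\dots,N\}$ so that strings bordering a common region of the half-plane get different indices. A region is bordered by at most $R^2$ strings. Working from the outside inwards, we find at least $(N-s-R^2)^K$ such choices.

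The resulting basis tensor occurs in no $t_{D'}$ with $D'\ne D$. Indeed, it determines the marks and their labels. With the marks deleted, its indices describe the contour walk of a subtree of the Cayley tree of $\mathbb Z_2^{*N}$, so each edge of the subtree is traversed exactly twice. Any noncrossing pairing of equal indices must pair the two traversals of each edge.

The coordinate of $\xi_{\mathbf w}$ at this tensor is therefore $N^{-K/2}c_D$. With $C_1=2(s+R^2)$ and $N\ge C_1$, we obtain
$$\sum_{D\in\mathcal D_s(\mathbf w)}\|c_D\|^2\le e^{C_1K/N}\|\xi_{\mathbf w}\|^2.\tag{4.4}$$

*Step 2: long diagrams are visible at a fixed level.* Fix $n\ge\max\{16,s,4R^2(C_1+1)\}$, and let $\Gamma=\mathbb Z_2^{*n}$ with generators $g_j$. The map $u_{ij}\mapsto\delta_{ij}g_j$ gives $\ell^\infty(\Gamma^r)\subset W^*(G_n^r)$. This algebra acts diagonally on basis tensors, through the product of the $g_j$ over the low indices of each block. For a finite set $B\subset\Gamma$, let $z$ be the indicator of $B^r$. Then $\|zt_D\|^2$ is the probability that all $r$ products lie in $B$ when the strings receive independent uniform indices.

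Let $D\in\mathcal D_s(\mathbf w)$ and $K\ge1$. Choose a bundle with at least $K/R^2$ strings, and condition on all other indices. Its left ends contribute a random element $g$, and its right ends contribute $g^{-1}$. If the ends lie in different blocks, our event confines $g$ to $|B|$ values.

Otherwise the block product has the form $g'gg_0g^{-1}g''$. The bundle encloses a mark, whose label occurs an odd number of times in the word giving $g_0$, so $g_0\neq1$. Thus $g$ is confined to at most $|B|$ left cosets of the centralizer of $g_0$, which is cyclic.

By Kesten's computation [10], the sum $\sum_jg_j$ has norm $2\sqrt{n-1}\le n/2$ in the regular representation. This bound also holds on $\ell^2(\Gamma/Z)$ for every amenable subgroup $Z$, by weak containment. One step of the walk defining $g$ therefore has norm at most $1-n/(2N)$ there, and
$$\|zt_D\|^2\le\epsilon:=|B|\exp\big(-nK/(2R^2N)\big).$$

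*Step 3.* The $t_D$ have nonnegative coordinates, so
$$0\le\langle zt_D,t_{D'}\rangle\le\min\{\epsilon,\langle t_D,t_{D'}\rangle\}\le\epsilon^{1/2}\langle t_D,t_{D'}\rangle^{1/2}.$$
Since $z$ commutes with $p$, (4.2), (4.4) and the choice of $n$ give
$$\|z\xi_{\mathbf w}\|^2\le\|z\eta_{\mathbf w}\|^2\le C|B|^{1/2}e^{-K/N}\|\xi_{\mathbf w}\|^2.$$
Hence the sum in the statement is at most $\|(1-z)\xi\|^2+C|B|^{1/2}e^{-T/2}\|\xi\|^2$. By normality at the fixed level $n$, the first term is small for large $B$. Now let $T\to\infty$. ∎

### 4.3 Integral representation

For a vector with $s$ marks and $T>0$, define the *interference term*
$$I_N(x)=\sum_{|\mathbf w|\le TN}\ \sum_{D,D'\in\mathcal D_s(\mathbf w),\ D\not\sim D'}\langle xt_D,t_{D'}\rangle\langle c_D,c_{D'}\rangle.$$
For a density matrix $\varrho$ on $V_s^{\otimes s}$, let $\psi_{\mathbf b,\gamma,\varrho}$ be the state given in the representation $\Pi_{\mathbf b,\gamma}$ by the density matrix $\langle\,\cdot\,,\xi_\gamma\rangle\xi_\gamma\otimes\varrho$. It is weak$^*$ continuous in its parameters, by Lemma 3.2(2).

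**Proposition 4.5.** Let $\xi$ be a unit vector with $s$ marks. Suppose that for all $T$ and $n\ge s$, $I_N(x)\to0$ uniformly on the unit ball of $W^*(G_n^r)$. Then the vector state of $\xi$ is $\int\psi_{\mathbf b,\gamma,\varrho}\,d\mu$ for a probability measure $\mu$ on the parameters with $|\mathbf b|=s$.

*Proof.* Fix $T$ and $n$. By (4.3) and the hypothesis, $\sum_{|\mathbf w|\le TN}\langle x\xi_{\mathbf w},\xi_{\mathbf w}\rangle$ equals, up to $o(1)$, the sum of the terms with $D\sim D'$.

Each $\sim$-class contributes its mass $\sum\|c_D\|^2$ times an average of the $\langle xt_D(c),t_D(c)\rangle$ over some density matrix $\varrho$. By (3.1), (3.3) and Lemma 3.2(3), this average is $\psi_{\mathbf b(D),[D]_N,\varrho}(x)+O(1/N)$. Let $\mu_N$ place these masses at the points $(\mathbf b(D),[D]_N,\varrho)$.

If $T=T_N$ tends to infinity slowly enough, the errors still vanish for every $n$. By Proposition 4.4 and (4.3), the $\mu_N$ are then tight, their masses tend to $1$, and $\int\psi(x)\,d\mu_N\to\langle x\xi,\xi\rangle$. Take a weak limit point. ∎

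**Lemma 4.6.** Let $f(\mathbf b,\gamma)$ be continuous with compact support, where $|\mathbf b|=s$. There is a bounded sequence $x_N\in W^*(G_N^r)$ such that
$$\langle\Pi_{\mathbf b,\gamma}(x_N)(\xi_\gamma\otimes c),\xi_\gamma\otimes c\rangle\to f(\mathbf b,\gamma)$$
for all $\mathbf b,\gamma$ and all unit vectors $c$ in the span of the permutations of $e_1\otimes\dots\otimes e_s$.

*Proof.* Put $x_N=\sum_{\mathbf w}\sum_{D\in\mathcal D_s(\mathbf w)}f(\mathbf b(D),[D]_N)\langle\,\cdot\,,pt_D\rangle pt_D$. By (4.3), the sequence is bounded and $x_Nt_D=f(\mathbf b(D),[D]_N)t_D+o(1)$, uniformly for $|\mathbf w|\le TN$ with any fixed $T$. Apply (3.3) at level $N$ and Lemma 3.2(4). ∎

*Proof of Theorem 3.3(1).* Take $s=0$. Lemma 4.1 and the Schur test give $I_N(x)=O(1/N)\|x\|$. So every spherical state $\omega$ has a representing measure $\mu$, by Proposition 4.5. Lemma 4.6 gives $\int f\,d\mu=\lim\omega(x_N)$, so $\mu$ is unique.

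The spherical states are the locally normal states taking the value $1$ on the projection onto the $G_n$-fixed vectors, for every $n$. Thus they include all the integrals in question, and they form a face of the state space. Each $\omega_\gamma$ is extreme in this face, hence pure.

Finally, suppose $\zeta_1,\zeta_2\in\mathcal H_\gamma$ were orthonormal fixed vectors. The vector states of $\zeta_1,\zeta_2$ and those of $(\zeta_1\pm\zeta_2)/\sqrt2$ would give two different decompositions of one spherical state into pure ones. This contradicts uniqueness. ∎

## 5 Admissible representations

### 5.1 Lowest vectors

We use the Kirillov–Olshanski theorem in the following form [11, 15]; see also [12, Section 3].

> Let a unitary representation of $\mathrm O(\infty)$ be continuous on each $\mathrm O(n)$, and suppose the vectors fixed by some $\mathrm O^{(m)}$ are dense. Then it is a direct sum of subrepresentations of the $(\ell^2)^{\otimes s}$, $s\ge0$. These tensor powers are mutually disjoint, and the commutant of each is spanned by the permutations of its factors.

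In particular $e_1\otimes\dots\otimes e_s$ is cyclic in $(\ell^2)^{\otimes s}$, because it separates the commutant.

The theorem applies to the diagonal action of $\mathrm O(\infty)$ in a nonzero admissible representation $(\Pi,\mathcal H)$. The *degree* of $\Pi$ is the least $s$ for which there is a nonzero intertwiner $\Phi\colon(\ell^2)^{\otimes s}\to\mathcal H$. A unit vector $\xi=\Phi(e_1\otimes\dots\otimes e_s)$ is then called a *lowest vector*.

**Lemma 5.1.** In an admissible representation, every $\mathrm O^{(m)}$-fixed vector $\zeta$ is $G^{(m)}$-fixed.

*Proof.* Choose a $G^{(m')}$-fixed $\zeta'$ within $\epsilon$ of $\zeta$, with $m'\ge m$. Given $N$, apply a permutation fixing $1,\dots,m$ and moving $m+1,\dots,m'$ beyond $N$. It fixes $\zeta$ and takes $\zeta'$ to a $G_N^{(m)}$-fixed vector. Let $\epsilon\to0$. ∎

The next argument is related to the topological generation results of [4].

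**Lemma 5.2.** A lowest vector $\xi$ in a representation of degree $s$ has $s$ marks.

*Proof.* Let $N\ge2s+2$, and let $\xi_0\in V_N^{\mathbf w}$ be a slice of $\xi_{\mathbf w}$ by a vector of $\mathcal K_{\mathbf w}$. For a noncrossing partial pairing $P$ of conjugate letters, let $P(c)$ be the tensor with $\cup_N$ on the pairs and $c$ on the unpaired positions.

By Lemma 5.1, $\xi_0$ is $G_N^{(s)}$-fixed. By (B1) it is a combination of tensors with $\cup_N-\cup_s$ on the pairs of some $P$ and vectors of $V_s$ elsewhere. Expanding gives $\xi_0=\sum_PP(c_P)$ with tensors $c_P$ over $V_s$.

Such expansions are unique even for tensors over $V_{2s}$. Indeed, in a nontrivial relation let $d$ be the largest number of pairs that occurs. Projecting onto the tensors with $2d$ indices larger than $2s$ contradicts the linear independence in (B1) for $G_{N-2s}$.

Let $o_\alpha\in\mathrm O(2s)$ rotate each plane $\langle e_k,e_{s+k}\rangle$ through the angle $\alpha$. Then $o_\alpha\xi_0=\sum_PP(o_\alpha c_P)$ is a trigonometric polynomial of degree at most $s$, because $o_\alpha\xi$ is. If $c_P\ne0$, the degree of $o_\alpha c_P$ equals its number of legs. Hence $c_P$ has at most $s$ legs.

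Moreover $\xi_0$, and hence each $c_P$, is odd under every reflection $e_k\mapsto-e_k$ with $k\le s$. So $c_P$ is a combination of permutations of $e_1\otimes\dots\otimes e_s$. ∎

### 5.2 Irreducibility and inequivalence

**Proposition 5.3.** Theorem 3.3(2) holds.

*Proof.* Put $\zeta_0=\xi_\gamma\otimes e_1\otimes\dots\otimes e_s$ and $\mathcal N_n=W^*(G_n^R)\otimes B(V_n^{\otimes s})$ for $n\ge s$. By Theorem 3.3(1), the increasing union of the $\mathcal N_n$ acts irreducibly on $\mathcal H_\gamma\otimes(\ell^2)^{\otimes s}$. For irreducibility of $\Pi_{\mathbf b,\gamma}$, it therefore suffices to find, for each $n$ and $x\in\mathcal N_n$, elements $x_N\in W^*(G_N^r)$ with $\|x_N\|\le\|x\|$ such that
$$\|(\Pi_{\mathbf b,\gamma}(x_N)-x)x'\zeta_0\|^2=\sum_DM_N^\gamma(D)\|(x_N-x_D)x'_Dt_D\|^2\to0\tag{5.1}$$
for all $x'\in\mathcal N_n$. Here $x_D$ is the action of $x$ on $V_N^{\mathbf w}$ defined by the segments and marks of $D$, and the marks are labelled from left to right.

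With probability tending to $1$, we have $|\mathbf w|=O(N)$ and each mark lies within $N^{2/3}$ of its expected position. Let $L_N$ be the union of these deterministic windows. Define $\tilde x_N$ on the tensors with a prescribed set of low positions as follows. If the low positions in $L_N$ spell $\mathbf b$, it acts as $x$ with those positions as the marks. Otherwise it acts as $0$.

In $t_D$, the probability that some string with an end in $L_N$ is low is $O(N^{-1/3})$. Since $x'_D$ preserves the set of low positions, $(\tilde x_N-x_D)x'_Dt_D=o(1)$ for the diagrams just described.

For any $y\in\mathcal N_n$ we also have $(1-p)y_Dt_D=o(1)$, by (4.1). Indeed, an $E_i$ inside a segment commutes with $y_D$ and contributes at most $\|y\|^2N^{-2}$ to the squared norm. Each of the at most $2s$ others has one leg in $V_n$ and contributes at most $\|y\|^2n/N$. Applying this to $y=x'$ and $y=xx'$ shows that $x_N=\bigoplus_{\mathbf w}p\tilde x_Np$ satisfies (5.1).

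For inequivalence, Lemma 5.1 shows that the $\mathrm O(\infty)$-fixed vectors of $\mathcal H_\gamma$ are $\mathbb C\xi_\gamma$. So $\Pi_{\mathbf b,\gamma}$ has degree $s=|\mathbf b|$, and its component of tensor degree $s$ is $\xi_\gamma\otimes(\ell^2)^{\otimes s}$. An equivalence with $\Pi_{\mathbf b',\gamma'}$ thus forces $|\mathbf b'|=s$ and takes $\zeta_0$ to $\xi_{\gamma'}\otimes c$ with $c$ as in Lemma 4.6. That lemma gives $f(\mathbf b,\gamma)=f(\mathbf b',\gamma')$ for every $f$. ∎

### 5.3 Vanishing of interference

Let $\xi$ be a lowest vector in an admissible representation $\Pi$ of degree $s$. Fix $T\geq1$. In this subsection all level-$N$ sums run over $|\mathbf w|\le TN$, so $\|c\|$ is bounded by (4.3).

The obstruction to $I_N\to0$ is that an operator can join two marks into a string and cut another string far away. Each such move has amplitude of order $1/N$, but there are of order $N$ moves. Minimality of the degree will force the joining amplitudes to cancel.

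Fix distinct labels $k,l\le s$ and a letter $a$, and put $J=\{1,\dots,s\}\setminus\{k,l\}$. Let $F\in\mathcal D_J(\mathbf w)$, and let $\sigma$ be a string of $F$ whose left end $i(\sigma)$ carries $a$. Cutting $\sigma$ and labelling its left and right ends by $k$ and $l$ gives $F_\sigma\in\mathcal D_s(\mathbf w)$. Put
$$A_\phi(F)=N^{-1/2}\sum_\sigma\phi(i(\sigma))\,c_{F_\sigma},\qquad\beta(F)=\sup_\phi\|A_\phi(F)\|.$$
The supremum is over functions on $\{1,\dots,\lfloor TN\rfloor\}$ with supremum norm and total variation at most $1$.

**Lemma 5.4.** We have $\sum_F\beta(F)^2\to0$.

*Proof.* The map $(F,\sigma)\mapsto F_\sigma$ is injective. Hence, even if $\phi$ depends on $F$,
$$\sum_F\|A_{\phi_F}(F)\|^2\le\|c\|^2\max_F N^{-1}\sum_i|\phi_F(i)|^2.\tag{5.2}$$
Functions with bounded supremum and variation form a precompact set in $L^2[0,T]$. For every $\epsilon$ and large $N$, all our $\phi$ are therefore $\epsilon$-close, in the norm appearing in (5.2), to $f(\cdot/N)$ for one of finitely many fixed bounded Lipschitz functions $f$. It suffices to prove $\sum_F\|A(F)\|^2\to0$ for $A=A_{f(\cdot/N)}$. Below, $C$ may depend on $T$ and $f$, but not on $n$ or $N$.

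*Step 1: an operator at a fixed level.* Let $Y_N$ be the matrix with entry $N^{-1/2}f(i(\sigma)/N)$ at $(F,F_\sigma)$ and $0$ elsewhere, so that $A=Y_Nc$. Fix a large $n$. By (4.3) and (5.2), there is $y^0\in\mathcal T_n$ with $\|y^0\|\le C$ such that
$$\langle y^0t_D^{(n)},t_F^{(n)}\rangle=Y_n(F,D),\qquad D\in\mathcal D_s(\mathbf v),\ F\in\mathcal D_J(\mathbf v),\ |\mathbf v|\le2Tn,$$
and $y^0=0$ for longer $\mathbf v$.

Consider the level-$N$ matrix $\langle y^0t_D,t_F\rangle$. Arcs are always low. So an entry vanishes unless the only nontrivial arc is a single string $\sigma$ of $F$ joining the marks $k,l$ of $D$. Then $\delta\in\frac12+\mathbb Z_{\ge0}$. By Lemma 4.1, the entries with $\delta\ge\frac32$ have absolute sums $O(N^{-3/2})$ for fixed $D$ and $O(N^{-1/2})$ for fixed $F$. They form a matrix of norm $O(1/N)$.

The remaining nonzero entries have $D=F_\sigma$ and equal
$$N^{-1/2}\,\mathbb E\big[f(\tilde\imath/n)\,1_{\{|\tilde{\mathbf w}|\le2Tn\}}\big].$$
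Here $\tilde\imath$ and $\tilde{\mathbf w}$ are the left end of $\sigma$ and the word after erasure of the other strings. The variables $\tilde\imath$ and $|\tilde{\mathbf w}|$ have means within $C$ of $\theta i(\sigma)$ and $\theta|\mathbf w|$, and variances at most $Cn$. So the expectation is within $Cn^{-1/2}$ of $f(i(\sigma)/N)$.

Put $\eta=\sum\eta_{\mathbf w}$ and $\eta'=\sum_Ft_F\otimes A(F)$; both are bounded in norm. Using (5.2), we obtain
$$\Big|\langle y^0\eta,\eta'\rangle-\sum_F\|A(F)\|^2\Big|\le Cn^{-1/2}+o(1).\tag{5.3}$$

*Step 2: passage to the group algebra.* Let $y\in W^*(G_n^r)$ have components $py^0p$. Decompose $\eta$ and $\eta'$ orthogonally according to the set of low positions.

The projection $x$ onto the components with more than $2Tn$ low positions is diagonal in the standard basis, so $0\le\langle xt_D,t_{D'}\rangle\le\langle t_D,t_{D'}\rangle$. By Chebyshev's inequality and (4.2), these components have total squared norm at most $C/n+o(1)$.

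In every other component, the low legs lie in the span of the level-$n$ vectors of reduced diagrams with $|\mathbf v|\le2Tn$. By (4.3) at level $n$, such a component is within relative distance $Cn^{-1/2}$ of the range of the level-$n$ projection $p$. Since $p(y-y^0)p=0$, (5.3) also holds with $y$ in place of $y^0$.

*Step 3: minimality of the degree.* By (4.3), $\langle y\eta,\eta'\rangle=\langle\Pi(y)\xi,p\eta'\rangle+o(1)$. Let $Q_N$ project $\mathcal H$ onto the $\mathrm O(N)$-types occurring in $V_N^{\otimes(s-2)}$. The vector $p\eta'$ lies in its range.

We claim that $Q_N\to0$ strongly. Only tensor degrees $s'\ge s$ occur in $\mathcal H$. So the $\mathrm O(\infty)$-translates of the images of $e_1\otimes\dots\otimes e_{s'}$ under intertwiners are total. Each such vector is odd under the reflections along $s'$ orthogonal vectors. No nonzero vector of $V_N^{\otimes(s-2)}$ has this property, so $Q_N$ kills it for large $N$.

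Hence $\langle y\eta,\eta'\rangle\to0$, and $\limsup_N\sum_F\|A(F)\|^2\le Cn^{-1/2}$. Let $n\to\infty$. ∎

**Proposition 5.5.** For every $n\ge s$, $I_N(x)\to0$ uniformly on the unit ball of $W^*(G_n^r)$.

*Proof.* For $D,D'\in\mathcal D_s(\mathbf w)$, the number $q$ of arcs joining two marks of $D$ equals the corresponding number for $D'$. Each of these $2q$ arcs contains a string, so the integer $\delta$ is at least $q$. By Lemma 4.1 and the Schur test, the pairs with $\delta>q$ contribute $O(1/N)$. The pairs with $\delta=q=0$ satisfy $D\sim D'$ and do not occur in $I_N$.

There remain the pairs with $\delta=q\ge1$. Then $D'$ arises from $D$ by cutting $q$ strings, joining $q$ pairs of marks of $D$, and relabelling. As in (3.1),
$$\langle xt_D,t_{D'}\rangle=\theta^q\,\mathbb E\langle xt^{(n)}_{\tilde D},t^{(n)}_{\tilde D'}\rangle,\tag{5.4}$$
where only common strings are erased, simultaneously in both diagrams. Among the $q$ new strings, let $\sigma$ be the one whose left end has the least label in $D$. We may fix $q$, the labels $k,l$ of the ends of $\sigma$, and its left letter $a$.

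Suppose $\sigma$ crosses a string of $D$. That string must be cut, so each $D$ has only $O(N^{q-1})$ such partners $D'$. Each $D'$ has $O(N^q)$ partners. These pairs contribute $O(N^{-1/2})$.

Otherwise, adding $\sigma$ to $D$ gives a diagram $F$ with $D=F_\sigma$. It is reduced because $D$ and $D'$ are. For a fixed pair $(F,D')$ arising in this way, $\sigma$ ranges over all common strings of $F$ and $D'$ with left letter $a$. Let $\phi(i(\sigma))$ be the expectation in (5.4), and put $\phi=0$ at the left ends of the $q$ strings of $F$ not in $D'$.

The common strings form boundedly many bundles. Suppose two choices of $\sigma$ are $d$ steps apart in one of them. The two erased pictures coincide whenever the other $d$ strings of that stretch are erased. So the two values of $\phi$ differ by at most $2d\theta$. Thus $\phi$ extends to all positions with supremum and variation $O(1)$, uniformly in $x$, $F$ and $D'$.

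The contribution of these pairs is consequently at most
$$O(N^{1/2-q})\sum_{(F,D')}\beta(F)\|c_{D'}\|.$$
Each $F$ has $O(N^q)$ partners $D'$, and each $D'$ has $O(N^{q-1})$ partners $F$. By the Schur test the contribution is $O(1)\big(\sum_F\beta(F)^2\big)^{1/2}\|c\|$, which tends to $0$ by Lemma 5.4. ∎

*Proof of Theorem 3.3(3).* Let $\Pi$ be irreducible and admissible, and let $\omega$ be the state of a lowest vector. Lemma 5.2 and Propositions 5.5 and 4.5 give $\omega=\int\psi_{\mathbf b,\gamma,\varrho}\,d\mu$. Since $\omega$ is pure, it equals the average of $\psi$ over every set of positive measure. By continuity, $\omega=\psi_{\mathbf b,\gamma,\varrho}$ at any point of the support of $\mu$. So $\omega$ is given by a density matrix in the irreducible representation $\Pi_{\mathbf b,\gamma}$, and $\Pi\cong\Pi_{\mathbf b,\gamma}$. ∎

## 6 Concrete examples

### 6.1 Quantized character functions

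The $G_n$ are of Kac type, so the quantized characters of $G$ are the locally normal tracial states of $\mathcal B(G)$. By [18, Theorem 4.13], the map $\omega\mapsto\omega(\,\cdot\otimes1)$ identifies the spherical states for $r=2$ with them. A point of $\Omega_2$ is a single path. For the diagram with $v_{12}=v$, the first marginal of $t_D$ is the normalized trace on $V_n^v$. Theorem 3.3(1) and (3.2) therefore give the following.

**Corollary 6.1.** The extreme characters of $G$ are in bijection with the paths $\gamma$. Their quantized character functions [18, Definition 4.16] are the ordered exponentials
$$\chi_\gamma(u_n)=e^{-n|\gamma|}\sum_v\gamma(v)\,X^{v_1}\cdots X^{v_{|v|}},\qquad X^\circ=\sum_{j\le n}u_{jj},\quad X^\bullet=(X^\circ)^*.$$
For $O_\infty^+$ they are $\exp\big(t\sum_j(u_{jj}-1)\big)$ with $t\ge0$.

Multiplication of these functions is concatenation of paths, so the character semigroup of $U_\infty^+$ is noncommutative. On the subgroup $\mathrm U(\infty)$ only the endpoint $(t^\circ,t^\bullet)$ of the path is visible, and one obtains the Plancherel character $\exp\big(t^\circ\operatorname{Tr}(g-1)+t^\bullet\operatorname{Tr}(g^{-1}-1)\big)$.

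### 6.2 The tame dual

For $r=1$, the irreducible tame representations of $G$ are indexed by a word $b$ and a tree $\gamma\in\Omega_{|b|+1}$. The tree $\gamma=0$ gives the tensor representation associated with $b$, and no other tree does. Thus the direct analogue of the Kirillov–Olshanski theorem is false. Already the fundamental representation of $O_\infty^+$ is the endpoint of a half-line of inequivalent irreducible tame representations. These are the limits of the wrapped vectors described in the introduction.

### 6.3 More than two copies

For $r\ge4$ and $n\ge2$, the pair $G_n<G_n^r$ is not multiplicity free, by (B1) for an alternating word of length four. Theorem 3.3(1) shows that multiplicity one is restored in the limit: an irreducible unitary representation of $G^r$ has at most one $G$-fixed vector up to scalars. For $O_\infty^+$ and $r\ge3$, the spherical dual is a fan of dimension $2r-3$, with one maximal cone for each triangulation of the $r$-gon.

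The non-Kac quantum groups $O_F^+$, $U_F^+$ and the quantum permutation groups are not covered here.
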